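\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Galois representations of K3 surfaces]{Galois representations of K3 surfaces: all Picard ranks and the field of definition}
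\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Hodge, Tate and Fontaine--Mazur conjectures, we show that every pure semisimple compatible system of geometric Galois representations with the quadratic form and the Hodge--Tate weights of a K3 surface comes from a K3 surface over a finite extension. No hypothesis on irreducibility, Picard rank or invariant vectors is needed. The key step is a Hasse principle for polarizations of Hodge structures of K3 type, which also gives a hyperk\"ahler analogue. When the transcendental part is absolutely irreducible we give integrality criteria for the surface to exist over the ground field. Finally we prove, unconditionally, that an extension can be necessary over every number field, and that its degree has no absolute bound in any Picard rank.
\end{abstract}

\maketitle

\section{Introduction}
Our starting point is a theorem of Klevdal \cite{Kle} and the questions he asks about it. Patrikis, Voloch and Zarhin \cite{PVZ}, in their work on the section conjecture for $\mc{A}_g$, used the Hodge, Tate and Fontaine--Mazur conjectures to recognize the absolutely irreducible compatible systems that come from abelian varieties. Under the same conjectures, Klevdal treated K3 surfaces of Picard rank $1$, and Baldi \cite{Bal} treated Picard ranks $3$ to $19$. Both assume that the transcendental part is absolutely irreducible, which excludes real or complex multiplication over the ground field, and both obtain the surface only over a finite extension. Klevdal asks about the other Picard ranks, about hyperk\"ahler varieties, and above all whether the extension can be avoided or its degree bounded. We address these three questions.

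Let $K$ be a number field with absolute Galois group $\Gamma_K$. A family $\{\rho_\ell\colon \Gamma_K\to\GL_n(\QQ_\ell)\}$, indexed by all primes, is \emph{weakly compatible} if there is a finite set $\Sigma$ of places such that, for $v\notin\Sigma$ and $v\nmid\ell$, the representation $\rho_\ell$ is unramified at $v$ and the characteristic polynomial of Frobenius is rational and independent of $\ell$. It is \emph{pure} if for almost all $v$ the roots of this polynomial have absolute value $1$. By a \emph{system of K3 type} of rank $n$ we mean a weakly compatible family of semisimple representations such that
\begin{enumerate}
\item for some $\ell_0$, the representation $\rho_{\ell_0}$ is de Rham at all $v\mid\ell_0$;
\item for some $\ell_1$ and some $v\mid\ell_1$, the representation $\rho_{\ell_1}|_{\Gamma_{K_v}}$ is Hodge--Tate with weights $-1,0,1$ of multiplicities $1,n-2,1$.
\end{enumerate}
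We work with $H^2(X_{\ol K},\QQ_\ell(1))$, since this is the twist on which Galois preserves the cup product. Our weights therefore differ by one from those of \cite{Kle,Bal}. Let $\Lambda=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ be the K3 lattice, and let $e,f$ be the standard isotropic basis of the first copy of $U$.

\begin{thm}\label{main}
Assume the Hodge, Tate and Fontaine--Mazur conjectures. Let $\{\rho_\ell\colon\Gamma_K\to\OO(\Lambda\otimes\QQ_\ell)\}$ be a system of K3 type. Then there is a finite extension $L/K$ such that $\{\rho_\ell|_{\Gamma_L}\}$ is isomorphic to one of the following systems:
\begin{enumerate}[(i)]
\item $H^2(X_{\ol L},\QQ_\ell(1))$, for a K3 surface $X$ over $L$;
\item $H^1(C_{\ol L},\QQ_\ell)\oplus H^1(C_{\ol L},\QQ_\ell(1))\oplus\QQ_\ell^{18}$, for an elliptic curve $C$ over $L$;
\item $\QQ_\ell(-1)\oplus\QQ_\ell(1)\oplus\QQ_\ell^{20}$.
\end{enumerate}
In particular, $\{\rho_\ell\}$ comes from a K3 surface over a finite extension if and only if it is pure.
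\end{thm}

The cohomology of every K3 surface over $K$ satisfies these hypotheses. In \cite[Thm.~1.1]{Kle} it is assumed in addition that a vector $e+df$ with $d>0$ is invariant for almost all $\ell$, and that $\End(\rho_\ell)=\QQ_\ell\oplus\QQ_\ell$ for some $\ell$. The second assumption excludes (ii) and (iii), in which three different weights occur. Even without the first, theorem \ref{main} produces a vector fixed by an open subgroup.

The difficulty is that the forms carried by the $\rho_\ell$ need not be the realizations of a single form on the underlying motive. Each differs from a fixed polarization by an element of $F\otimes\QQ_\ell$, where $F$ is a totally real field, and these elements are unrelated as $\ell$ varies. In section \ref{forms} we show that they can be replaced by one totally positive element of $F$. The same argument gives the following.

\begin{thm}\label{hk}
Assume the three conjectures. Let $Y$ be a compact hyperk\"ahler manifold, possibly a K3 surface, whose Beauville--Bogomolov lattice $\Lambda_Y$ has rank $b$. Let $\{\rho_\ell\}$ be a pure system of K3 type of rank $n$. Suppose that either
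\begin{enumerate}[(a)]
\item $n=b$, every $\rho_\ell$ takes values in $\OO(\Lambda_Y\otimes\QQ_\ell)$, and some $h\in\Lambda_Y$ with $h^2>0$ is fixed by every $\rho_\ell$; or
\item $n\le b-3$, and some $\rho_\ell$ preserves a nondegenerate quadratic form.
\end{enumerate}
Then there is a projective hyperk\"ahler variety $X$ over a finite extension $L/K$, deformation equivalent to $Y$, with $H^2(X_{\ol L},\QQ_\ell(1))\cong\rho_\ell|_{\Gamma_L}\oplus\QQ_\ell^{b-n}$ for all $\ell$.
\end{thm}

Baldi's theorem corresponds to the absolutely irreducible case of (b) for K3 surfaces.

We turn to the field $L$. Let $\{\rho_\ell\colon\Gamma_K\to\OO(\Lambda\otimes\QQ_\ell)\}$ be a pure system of K3 type. Write $\rho_\ell=\tau_\ell\oplus\nu_\ell$, where $\nu_\ell$ consists of the vectors with open stabilizer, and put $r=\dim\nu_\ell$. This is the geometric Picard rank of any K3 surface realizing the system. Call the system \emph{integral} if every $\rho_\ell$ is isomorphic, as a linear representation, to one with values in $\OO(\Lambda\otimes\ZZ_\ell)$. Integrality is clearly necessary for $L=K$.

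\begin{thm}\label{field}
Assume the three conjectures. Let $\{\rho_\ell\colon\Gamma_K\to\OO(\Lambda\otimes\QQ_\ell)\}$ be a pure system of K3 type such that some $\tau_\ell$ is absolutely irreducible.
\begin{enumerate}[(a)]
\item If the system is integral, then in theorem \ref{main} one can take for $L$ the field cut out by $\nu_\ell$, and $[L:K]\le|\GL_r(\FF_3)|$. In particular, when $\nu_\ell$ is trivial, one can take $L=K$ if and only if the system is integral.
\item Suppose that $r$ is odd and that every $\rho_\ell$ preserves $\Lambda\otimes\ZZ_\ell$. Then the following are equivalent.
\begin{itemize}
\item There is a K3 surface $X$ over $K$ with $\Gamma_K$-equivariant isometries $H^2(X_{\ol K},\ZZ_\ell(1))\cong\Lambda\otimes\ZZ_\ell$ for all $\ell$.
\item There is a lattice $N$ of signature $(1,r-1)$ with a continuous action of $\Gamma_K$ and equivariant isometries $N\otimes\ZZ_\ell\cong\nu_\ell\cap(\Lambda\otimes\ZZ_\ell)$ for all $\ell$, such that $\Gamma_K$ fixes a vector of $N$ that has positive square and is orthogonal to no root of $N$.
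\end{itemize}
\end{enumerate}
\end{thm}

Part (a) decides whether $L=K$ is possible for every system considered in \cite{Kle}. For $r=1$ and integral representations fixing $e+df$, part (b) with $N=\ZZ(e+df)$ gives a polarized K3 surface of degree $2d$ over $K$ with the prescribed integral cohomology. The irreducibility hypothesis is automatic when $22-r$ is an odd prime, by section \ref{hodge}.

Our last theorem uses no conjecture. We write $T_\ell(X)$ for the transcendental part of $H^2(X_{\ol K},\QQ_\ell(1))$.

\begin{thm}\label{counter}
Let $B\ge2$ be an integer. There are pure systems of K3 type $\{\rho_\ell\colon\Gamma_K\to\OO(\Lambda\otimes\QQ_\ell)\}$, with $\nu_\ell$ trivial, of each of the following kinds.
\begin{enumerate}[(a)]
\item The field $K$ is any given number field, $r=1$, the vector $e+3f$ is invariant, $\tau_3$ is absolutely irreducible, and no K3 surface $X/K$ has $T_3(X)\cong\tau_3$.
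\item The rank $r$ is any given integer with $1\le r\le20$, the field $K$ is suitably chosen, and any K3 surface $X/L$ with $T_\ell(X)\cong\tau_\ell|_{\Gamma_L}$ for all $\ell$ has $[L:K]>B$. If $r\le19$, then $e+f$ is invariant and some $\tau_\ell$ is absolutely irreducible.
\item The system is integral, $r=14$, the field $K$ is suitably chosen, and any K3 surface $X/L$ with $H^2(X_{\ol L},\QQ_\ell(1))\cong\rho_\ell|_{\Gamma_L}$ for all $\ell$ has $[L:K]>B$.
\end{enumerate}
\end{thm}

Thus in the theorems of Klevdal and Baldi one can neither take $L=K$ nor bound $[L:K]$ by an absolute constant. The example in (a) is a quadratic twist of the transcendental motive of a K3 surface, so it also gives a negative answer to the question in \cite[\S1.3]{Bal}. Part (c) shows that irreducibility cannot be dropped from theorem \ref{field}(a).

\subsection{Related work and questions}
We pass from Galois representations to a motive, and then to a period point, as in \cite{PVZ,Kle,Bal}. For abelian varieties, Alp\"oge and Lawrence \cite[\S2]{AL} allow reducible representations and realize a multiple of the given one. Twisting a polarization by a totally positive element appears in work of van Geemen \cite{vG}. Bayer-Fluckiger, van Geemen and Sch\"utt \cite{BGS} embed trace forms in $\Lambda\otimes\QQ$ in order to construct K3 surfaces with given endomorphism field. They may choose the form over that field, whereas ours is prescribed up to a scalar.

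Baldi \cite[\S1.3]{Bal} reports that a version of Klevdal's theorem bounds $[L:K]$ in Picard rank one under an additional hypothesis. Models of CM K3 surfaces with prescribed Galois action were classified by Taelman \cite{Tae}, and the use of the Torelli theorem to produce descent data is familiar in that setting; see \cite{Val}. The examples in theorem \ref{counter}(b) imitate elliptic $K$-curves \cite{Elk}. Those in (c) are analogous to isogeny classes without a principal polarization \cite{How}.

Two questions are left open here. The field $K$ in theorem \ref{counter}(b) varies with $B$, and we do not know whether $[L:K]$ can be bounded in terms of $K$. Also, theorem \ref{descent} gives a necessary and sufficient condition for $L=K$ in all cases, but it is phrased in terms of a motive. Outside the range of theorem \ref{field} we do not know how to read it off from the $\rho_\ell$.

\subsection{Terminology}
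Number fields are subfields of $\ol\QQ\subset\CC$, and Galois representations are continuous. K3 surfaces are projective. Hyperk\"ahler means irreducible holomorphic symplectic. A root of a lattice is a vector of square $-2$. The Tate conjecture is assumed for all smooth projective varieties over number fields and all $\ell$.

\section{Quadratic forms and lattices}\label{forms}
\subsection{Notation}
Quadratic spaces are nondegenerate, and determinants are taken modulo squares. We write $(a,b)_v$ for the Hilbert symbol. We use the following standard facts; see \cite[Ch.~IV--V]{SerA} and \cite[\S\S63, 66, 92, 93]{OM}.
\begin{enumerate}[(Q1)]
\item Let $V,W$ be quadratic spaces over $\QQ_p$ and put $k=\dim W-\dim V$. Then $V$ embeds in $W$ if $k\ge3$, or if $k=2$ and $-\det V\det W$ is not a square. For $p$ odd, a unimodular $\ZZ_p$-lattice is isometric to an orthogonal summand of any unimodular $\ZZ_p$-lattice of larger rank.
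\item A rational quadratic space embeds in another if it does so at every place. The Hasse invariants of a rational space have product $1$. Hence two rational spaces of the same dimension and determinant are isometric if they are isometric over $\RR$ and at all primes but one.
\item If $\phi$ is a form of even dimension $m$ over a $p$-adic field and $\Delta=(-1)^{m/2}\det\phi$, then $a\phi\cong\phi$ whenever $(a,\Delta)=1$.
\item An even unimodular lattice of signature $(s,t)$ has $s\equiv t \pmod 8$, and $\Lambda$ is the only one of signature $(3,19)$. We have $\Lambda\otimes\ZZ_p\cong U^{\oplus11}\otimes\ZZ_p$, so scaling the form by a unit does not change the isometry class of $\Lambda\otimes\ZZ_p$.
\end{enumerate}

\subsection{A Hasse principle for trace forms}
Let $F$ be a totally real field, put $F_p=F\otimes\QQ_p$, and let $(T,\phi)$ be a quadratic space of dimension $m$ over $F$. For $a\in F^\times$ let $T_a$ be the rational quadratic space $(T,\Tr_{F/\QQ}(a\phi))$. For $a\in F_p^\times$ the same formula defines a space $T_a$ over $\QQ_p$. Its isometry class depends only on $a$ modulo squares. Diagonalizing $\phi$ gives
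\begin{equation}\label{det}
\det T_a=\mathrm{disc}(F)^m\,\Nm(a)^m\,\Nm(\det\phi),
\end{equation}
where $\Nm$ is the norm from $F$ to $\QQ$.

\begin{prop}\label{hasse}
Let $W$ be a rational quadratic space with $k=\dim W-\dim_\QQ T\ge1$. If $k=2$, assume that $W=\Lambda\otimes\QQ$. Suppose that $T_1\otimes\RR$ embeds in $W\otimes\RR$, and that for every prime $p$ there is $a_p\in F_p^\times$ such that $T_{a_p}$ embeds in $W\otimes\QQ_p$. Then $T_a$ embeds in $W$ for some totally positive $a\in F$.
\end{prop}

\begin{proof}
If $k\ge3$ we may take $a=1$, by (Q1) and (Q2). Assume that $k\le2$. Fix a diagonalization of $\phi$. Let $S$ be a finite set of primes, containing $2$, such that for $p\notin S$ the field $F$ is unramified at $p$, the coefficients of $\phi$ are units above $p$, and $W\otimes\QQ_p$ contains a unimodular lattice.

There is a totally positive $a\in F$ such that $a/a_p$ is a square in $F_p$ for all $p\in S$, and the prime-to-$S$ part of the ideal $(a)$ is a single prime $\mathfrak l$ of degree one. Indeed, weak approximation gives a totally positive $a'$ with the first property. Let $\mathfrak a$ be the prime-to-$S$ part of $(a')$. The narrow ray class of $\mathfrak a$ modulo a high power of $\prod_{p\in S}p$ contains a prime $\mathfrak l=b\mathfrak a$ of degree one, with $b$ totally positive and close to $1$ above $S$. Put $a=a'b$.

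Let $l$ be the rational prime below $\mathfrak l$. The space $T_a$ embeds in $W$ over $\RR$ and at the primes of $S$, by construction. It also embeds at every $p\notin S\cup\{l\}$, by (Q1), since it contains a unimodular lattice there. It remains to deal with $l$.

If $k=1$, then $T_a\oplus\langle\det T_a\det W\rangle$ is isometric to $W$ at every place where $T_a$ embeds. By (Q2) the two spaces are isometric.

Let $k=2$, so that $\dim_\QQ T=20$ and $\det W=-1$. By (Q1), $T_a$ embeds at any prime where $\det T_a$ is not a square. If $m$ is odd, then $\det T_a$ has odd valuation at $l$ by \eqref{det}, and we are done. Suppose that $m$ is even and put $\Delta=(-1)^{m/2}\det\phi$. Since $m[F:\QQ]/2=10$ is even, \eqref{det} shows that $\det T_a=\Nm(\Delta)$, independently of $a$. If $\Nm(\Delta)$ is a rational square, then $T_a\oplus (U\otimes\QQ)$ is isometric to $W$ wherever $T_a$ embeds, and (Q2) applies again.

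Suppose finally that $\Nm(\Delta)$ is not a square. In this case we make the initial choices more carefully. Include in $S$ a prime $p_1$ at which $\Nm(\Delta)$ is not a square. Every element of $F_{p_1}^\times$ is then an allowable choice of $a_{p_1}$. Moreover $\Delta$ is not a square at some place above $p_1$. We can therefore choose $a_{p_1}$ so that
\[ \prod_{p\in S}\ \prod_{\mathfrak p\mid p}(a_p,\Delta)_{\mathfrak p}=1. \]
For the resulting $a$, the symbol $(a,\Delta)$ is trivial at the real places and at all finite places outside $S$ other than $\mathfrak l$. By Hilbert reciprocity it is trivial at $\mathfrak l$ too. Thus $a\phi\cong\phi$ over $F_l$ by (Q3). So $T_a\otimes\QQ_l\cong T_1\otimes\QQ_l$, and this embeds in $W\otimes\QQ_l$ by (Q1), as $l\notin S$.
\end{proof}

The next lemma is the reason that no invariant vector has to be assumed in theorem \ref{main}.

\begin{lem}\label{codim0}
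Suppose that $\dim_\QQ T=22$, and that $\phi$ has signature $(2,m-2)$ at one real place and is negative definite at the others. Then there is a prime $p$ such that $T_{a}\not\cong\Lambda\otimes\QQ_p$ for all $a\in F_p^\times$.
\end{lem}

\begin{proof}
Suppose instead that $T_{a_p}\cong\Lambda\otimes\QQ_p$ for every $p$. The space $T_1$ has signature $(2,20)$, so its determinant is positive. If $m$ is even, then \eqref{det} shows that $-\det T_1$ is a square in every $\QQ_p$, hence in $\QQ$. This is impossible.

Since $m\ge2$ divides $22$, we are left with $m=11$ and $[F:\QQ]=2$. Then $\det\phi$ is totally negative. Put $\phi'=\phi\oplus\langle\det\phi\rangle$ and let $T'$ be its trace form. The space $T'$ has signature $(2,22)$ and determinant $1$. Since $\phi'$ has dimension $12$ and determinant $1$, (Q3) gives $a_p\phi'\cong\phi'$ over $F_p$. Hence $T'\otimes\QQ_p$ is the sum of $T_{a_p}$ and a plane of determinant $-1$. In other words $T'\otimes\QQ_p\cong(\Lambda\oplus U)\otimes\QQ_p$ for every $p$. By (Q2), $T'$ and $\Lambda\oplus U$ have the same Hasse invariant at infinity. But a real space with $t$ negative squares has Hasse invariant $(-1)^{t(t-1)/2}$, which is $-1$ for $t=22$ and $1$ for $t=20$.
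\end{proof}

\section{K3 surfaces}
\subsection{Hodge structures of K3 type}\label{hodge}
A rational Hodge structure is \emph{of K3 type} if it is polarizable of weight $0$, its types lie among $(1,-1),(0,0),(-1,1)$, and $h^{1,-1}=1$. Let $T$ be such a structure with no nonzero Hodge classes. Then $T$ is simple. Let $\omega$ span $T^{1,-1}$. We normalize a polarization $q$ so that $q(\omega,\ol\omega)>0$; its signature is then $(2,\dim T-2)$.

Zarhin \cite{Zar} proved that $E=\End_{\mathrm{Hdg}}(T)$ is a totally real or CM field, on which the adjoint involution of $q$ is complex conjugation. Let $F$ be its maximal totally real subfield. Then $q=\Tr_{F/\QQ}\phi$ for a unique $F$-bilinear form $\phi$, and we are in the setting of section \ref{forms}. Since $F$ acts on $\omega$ and $\ol\omega$ through a single real embedding, $\phi$ has signature $(2,m-2)$ at that place and is negative definite at the others. In particular $m\ge2$.

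The commutant of the Mumford--Tate group $\MT(T)$ is $E$. It follows that
\begin{equation}\label{invforms}
\text{every nondegenerate $\MT(T)$-invariant quadratic form on $T\otimes\QQ_\ell$ is $\Tr(a\phi)$}
\end{equation}
for some $a\in F_\ell^\times$. If $E=F$, as is the case when $\dim T$ is odd, Zarhin also proved that $\MT(T)=\mathrm{Res}_{F/\QQ}\SO(T,\phi)$.

\subsection{Facts about K3 surfaces}
We will use the following theorems. Proofs of the K3 statements in (K1) and (K2) are in \cite[Ch.~7--8]{HuyK3}.
\begin{enumerate}[(K1)]
\item Let $Y$ be a compact hyperk\"ahler manifold, and let $\omega\in\Lambda_Y\otimes\CC$ satisfy $\omega^2=0$ and $(\omega,\ol\omega)>0$. Then $\omega$ is the period of a marked hyperk\"ahler deformation of $Y$. This deformation is projective if $\omega^\perp\cap\Lambda_Y$ contains a vector $h$ of positive square \cite{HuyHK}. In the K3 case, if $h$ is orthogonal to no root of $\omega^\perp\cap\Lambda$, the marking can be chosen so that $h$ is ample.
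\item A Hodge isometry between the integral second cohomology groups of two K3 surfaces that takes an ample class to an ample class is induced by a unique isomorphism.
\item A Hodge isometry between the rational second cohomology groups of two K3 surfaces is induced by an algebraic cycle \cite{Bus,HuyIs}.
\item For a K3 surface over a number field, the second $\ell$-adic cohomology is semisimple and satisfies the Tate conjecture \cite{AndK3}. After a finite extension, the image of the adelic Galois representation is an open subgroup of $G(\Ad_f)$, where $G$ is the Mumford--Tate group of $H^2(X_\CC,\QQ(1))$ \cite[Thm.~B]{CM}.
\end{enumerate}

\section{Motivic setup}
In this section and the next two we assume the Hodge, Tate and Fontaine--Mazur conjectures. Let $\mc M_K$ be the category of pure homological motives over $K$ with rational coefficients. It has realizations $H_B$ and $H_\ell=H_B\otimes\QQ_\ell$. The conjectures have the following consequences. We refer to \cite{And} and \cite[\S3]{PVZ}, and to \cite{Moo} for the semisimplicity of $\ell$-adic cohomology.
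\begin{enumerate}[(M1)]
\item The category $\mc M_K$ is semisimple and graded by weight, and its objects admit polarizations over $K$. The functor $H_B$ identifies it with the category of representations of a pro-reductive $\QQ$-group $\mc G_K$.
\item For every $\ell$, the Galois action on $H_\ell$ is given by a homomorphism $\Gamma_K\to\mc G_K(\QQ_\ell)$ with Zariski dense image.
\item On $\mc M_{\ol\QQ}$ and on $\mc M_\CC$, the functor $H_B$ to Hodge structures is fully faithful. The identity component of the image of $\mc G_K$ in $\GL(H_B(M))$ is the Mumford--Tate group. A motive of type $(0,0)$ is an Artin motive.
\item A semisimple $\ell$-adic representation that is unramified almost everywhere and de Rham above $\ell$ becomes isomorphic over $\ol\QQ_\ell$ to $R\otimes_\iota\ol\QQ_\ell$, for a representation $R$ of $\mc G_K$ over $\ol\QQ$ and an embedding $\iota\colon\ol\QQ\to\ol\QQ_\ell$. For any such $R$ and almost all $v$, the trace of Frobenius at $v$ is $\iota(t_v)$, where $t_v\in\ol\QQ$ is independent of $\ell$ and $\iota$.
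\end{enumerate}

To get rational coefficients without assuming irreducibility, we must control a Schur index. The Hodge--Tate weight of multiplicity one does this at the finite places, and orthogonality does it at the real places.

\begin{prop}\label{motive}
Let $\{\rho_\ell\}$ be a system of K3 type, one member of which preserves a nondegenerate quadratic form. There are a simple motive $M\in\mc M_K$ and representations $\nu_\ell$ with a common open kernel such that one of the following holds.
\begin{enumerate}[(i)]
\item $H_B(M)$ is of K3 type with no nonzero Hodge classes, and $\rho_\ell\cong H_\ell(M)\oplus\nu_\ell$ for all $\ell$.
\item $H_B(M)$ has rank $2$ and types $(1,0),(0,1)$, and $\rho_\ell\cong H_\ell(M)\oplus H_\ell(M)^\vee\oplus\nu_\ell$ for all $\ell$.
\item $H_B(M)\cong\QQ(-1)$, and $\rho_\ell\cong H_\ell(M)\oplus H_\ell(M)^\vee\oplus\nu_\ell$ for all $\ell$.
\end{enumerate}
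The system is pure exactly in case (i).
\end{prop}

\begin{proof}
Apply (M4) to $\rho_{\ell_0}$ to obtain $R$. The $t_v$ are rational, so the theorems of Chebotarev and Brauer--Nesbitt give
\[ R\otimes_\iota\ol\QQ_\ell\cong\rho_\ell\otimes\ol\QQ_\ell\qquad\text{for all $\ell$ and $\iota$.} \]
By (M2), $R$ is isomorphic to all its $\Gamma_\QQ$-conjugates, and it carries a nondegenerate invariant symmetric form.

Let $M_i$ be a simple motive. Then $D_i=\End(M_i)$ is a division algebra, of degree $s_i$ over its centre $Z_i$, and
\[ H_B(M_i)\otimes\ol\QQ\cong R_i^{\oplus s_i},\qquad R_i=\bigoplus_{\sigma\colon Z_i\to\ol\QQ}R_{i,\sigma}, \]
where the $R_{i,\sigma}$ are distinct irreducible representations forming one Galois orbit. Hence $R=\bigoplus_i R_i^{\oplus e_i}$ for finitely many distinct $M_i$. Each $R_i\otimes\CC$ decomposes into Hodge types $(p,p')$. It has a single weight and satisfies Hodge symmetry. A multiple of $R$ comes from $\mc M_K$, so the Hodge--Tate comparison theorem shows that on $R\otimes\CC$ the index $p$ takes the values $-1,0,1$ with multiplicities $1,n-2,1$.

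Number the summands so that $p=1$ occurs in $R_1$. Then $e_1=1$. Put $M=M_1$, $D=D_1$ and $Z=Z_1$, and let $w$ be the weight of $M$. By Hodge symmetry $p=w-1$ occurs, so $w\in\{0,1,2\}$. We claim that $D$ is commutative, so that $R_1=H_B(M)\otimes\ol\QQ$.

Let $\lambda\mid\ell$ be a finite place of $Z$. By (M2), the $\QQ_\ell$-representation $H_B(M)\otimes_ZZ_\lambda$ has endomorphism algebra $D_\lambda$. It is therefore a multiple of an irreducible representation whose constituents over $\ol\QQ_\ell$ have multiplicity equal to the index of $D_\lambda$. This irreducible representation occurs in $\rho_\ell$. As $e_1=1$, the algebra $D_\lambda$ is split. If $Z=\QQ$, the claim follows by reciprocity.

If $w=2$, only the type $(1,1)$ can occur in $R_1$. Thus $\dim R_1=1$ and $Z=\QQ$. If $w=1$, only $(1,0)$ and $(0,1)$ can occur, so $\dim R_1=2$. Then either $Z=\QQ$ or the $R_{1,\sigma}$ are characters. In the second case the action of $\mc G_K$ on the simple object $M$ generates a field, and $D$ is that field.

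Suppose that $w=0$ and that $D$ is not commutative. Then $D$ is ramified at a real place $\sigma$ of $Z$. A polarization $\psi$ of $M$ is a symmetric form, and it induces a positive involution of $D$. A positive involution preserves the simple factors of $D\otimes\RR$, and on a matrix algebra over the Hamilton quaternions it is of symplectic type. So on the isotypic component $R_{1,\sigma}\otimes\CC^{s_1}$ we have $\psi=\beta\otimes\gamma$ with $\gamma$ alternating. Thus $\beta$ is a nondegenerate invariant alternating form on $R_{1,\sigma}\otimes\CC$. On the other hand, $R_{1,\sigma}$ is then self-dual and has multiplicity one in $R$, so the symmetric form on $R$ is nondegenerate on it. This contradicts Schur's lemma and proves the claim.

If $w=0$, then $p=-1$ also occurs in $R_1$. The Hodge classes form a submotive of $M$ by (M3), and it is zero since $M$ is simple. If $w>0$, then $p=-1$ occurs in $R_1^\vee$, which is another summand of the self-dual representation $R$. In either case the remaining summands have only $p=0$. By Hodge symmetry they have type $(0,0)$, so they come from Artin motives. This gives the three decompositions. The last assertion follows from the Weil conjectures.
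\end{proof}

\section{Proof of main theorem}
We use one result from the next section, lemma \ref{qbar}, to pass from $\CC$ to $\ol\QQ$.

\begin{proof}[Proof of theorem \ref{main}]
Let $M$ be given by proposition \ref{motive}. In case (iii), $M_{\ol\QQ}\cong\mathbf 1(-1)$ by (M3). In case (ii), $H_B(M)$ is the first cohomology of a complex elliptic curve, so lemma \ref{qbar} and (M3) give $M_{\ol\QQ}\cong h^1(C)$ for an elliptic curve $C/\ol\QQ$. Over a sufficiently large $L$ we obtain cases (iii) and (ii) of the theorem.

In case (i), put $T=H_B(M)$ and take $F$, $\phi$ and $\omega$ as in section \ref{hodge}. By (M2) and (M3), $H_\ell(M)$ is semisimple and has no nonzero vector fixed by an open subgroup. So the decomposition $\Lambda\otimes\QQ_\ell\cong H_\ell(M)\oplus\nu_\ell$ is orthogonal. The form induced on $H_\ell(M)=T\otimes\QQ_\ell$ is nondegenerate and Galois invariant, hence $\MT(T)$-invariant. By \eqref{invforms} we get, for every $\ell$, an embedding
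\[ T_{a_\ell}\hookrightarrow\Lambda\otimes\QQ_\ell,\qquad a_\ell\in F_\ell^\times. \]
Lemma \ref{codim0} shows that $r=22-\dim T$ is positive. Proposition \ref{hasse} then gives an embedding $T_a\hookrightarrow\Lambda\otimes\QQ$ with $a$ totally positive.

The form on $T_a$ is again a polarization. So the image of $\omega$ satisfies $\omega^2=0$ and $(\omega,\ol\omega)>0$, and it defines on $\Lambda\otimes\QQ$ the Hodge structure $T\oplus\QQ^r$. The complement of $T_a$ has signature $(1,r-1)$. By (K1) there is a projective complex K3 surface $X$ with
\[ H^2(X,\QQ(1))\cong H_B(M\oplus\mathbf 1^{\oplus r}). \]
By lemma \ref{qbar} we may take $X$ over $\ol\QQ$. By (M3) the isomorphism comes from an isomorphism of motives $h^2(X)(1)\cong M_{\ol\QQ}\oplus\mathbf 1^{\oplus r}$. Choose $L$ so that $X$ and this isomorphism are defined over $L$ and the $\nu_\ell$ are trivial on $\Gamma_L$. Taking $\ell$-adic realizations finishes the proof.
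\end{proof}

\begin{proof}[Proof of theorem \ref{hk}]
By purity we are in case (i) of proposition \ref{motive}. Keep the notation above and put $k=b-\dim T$. Under (b) we have $k\ge3$, so $T_1$ embeds in $\Lambda_Y\otimes\QQ$ by (Q1) and (Q2).

Under (a) the vector $h$ lies in $\nu_\ell$, so $k\ge1$ and $T_{a_\ell}$ embeds in $h^\perp\otimes\QQ_\ell$ for every $\ell$. If $k\ne2$, apply proposition \ref{hasse} with $W=\Lambda_Y\otimes\QQ$. If $k=2$, apply it with $W=h^\perp\otimes\QQ$, which has signature $(2,b-3)$ and in which the codimension is $1$.

In all cases $T_a$ embeds in $\Lambda_Y\otimes\QQ$ for a totally positive $a$, with complement of signature $(1,k-1)$. We conclude as before, using (K1), lemma \ref{qbar} and (M3).
\end{proof}

\section{Descent}
We first descend from $\CC$ to $\ol\QQ$. The following lemma is a variant of the countability arguments in \cite{PVZ,Kle,Bal}. It needs no Torelli theorem, since we are free to change the variety.

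\begin{lem}\label{qbar}
Let $Y$ be a smooth projective complex variety, and suppose that $H^i(Y,\QQ(j))\cong H_B(M)$ for some $M\in\mc M_{\ol\QQ}$. Then $Y$ deforms to a smooth projective variety $X$ defined over $\ol\QQ$, in such a way that parallel transport $H^i(Y,\ZZ)\to H^i(X_\CC,\ZZ)$ is an isomorphism of Hodge structures.
\end{lem}

\begin{proof}
Write $Y$ as the fibre of a smooth projective family over a smooth connected $\ol\QQ$-variety $S$, at a complex point lying over the generic point. The fibres at the other such points are conjugates $Y^\sigma$ with $\sigma\in\mathrm{Aut}(\CC/\ol\QQ)$. By (M3) we have $h^i(Y)(j)\cong M_\CC$, and hence $h^i(Y^\sigma)(j)\cong M_\CC$. So all these fibres have isomorphic rational Hodge structures in degree $i$.

Consider the period map from the universal cover of $S(\CC)$ to the flag variety of $H^i(Y,\CC)$. Outside a countable union of proper analytic subsets, it takes values in one orbit of the countable group $\GL(H^i(Y,\QQ))$. By Baire's theorem one of its fibres has an interior point, so the map is constant. Take for $X$ the fibre at any point of $S(\ol\QQ)$.
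\end{proof}

Next we descend from $\ol\QQ$ to $K$.

\begin{thm}\label{descent}
Let $M\in\mc M_K$ be such that $V=H_B(M)$ is of K3 type and of rank $22$. Then $M\cong h^2(X)(1)$ for a K3 surface $X/K$ if and only if there exist
\begin{enumerate}
\item a symmetric pairing $q\colon M\otimes M\to\mathbf 1$ over $K$, with $q(\omega,\ol\omega)>0$ for $0\ne\omega\in V^{1,-1}$;
\item a lattice $H\subset V$ with $(H,q)\cong\Lambda$, such that $H\otimes\ZZ_\ell$ is $\Gamma_K$-stable for all $\ell$;
\item a $\Gamma_K$-invariant Hodge class $h\in H$ with $h^2>0$, orthogonal to no root of $H\cap V^{0,0}$.
\end{enumerate}
Given these data, $X$ and the isomorphism can be chosen so that $q$ is the cup product, $H=H^2(X_\CC,\ZZ(1))$, and $h$ is ample.
\end{thm}

\begin{proof}
Necessity is clear. Conversely, by (K1) and lemma \ref{qbar} there are a K3 surface $X/\ol\QQ$ and a Hodge isometry $\alpha\colon H^2(X_\CC,\ZZ(1))\to H$ taking an ample class to $h$. By (M3), $\alpha$ is an isomorphism of motives $h^2(X)(1)\to M_{\ol\QQ}$ that respects the pairings.

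Let $\sigma\in\Gamma_K$. Since $M$ and $q$ are defined over $K$, conjugation gives an isometry ${}^\sigma\alpha\colon h^2({}^\sigma X)(1)\to M_{\ol\QQ}$. Let $\sigma_*\colon H^2(X,\ZZ_\ell(1))\to H^2({}^\sigma X,\ZZ_\ell(1))$ be the isomorphism given by transport of structure. It takes ample classes to ample classes, and
\[ H_\ell({}^\sigma\alpha)\circ\sigma_*=\sigma\circ H_\ell(\alpha), \]
where on the right $\sigma$ acts on $H_\ell(M)$. By (2), ${}^\sigma\alpha$ maps integral cohomology onto $H$, as this can be checked at each $\ell$. By (3), it takes an ample class to $h$.

By (K2), $\alpha^{-1}\circ{}^\sigma\alpha$ is induced by a unique isomorphism $f_\sigma\colon{}^\sigma X\to X$. It is defined over $\ol\QQ$, since the scheme of isomorphisms between two polarized K3 surfaces is finite. Uniqueness gives $f_{\sigma\sigma'}=f_\sigma\circ{}^\sigma f_{\sigma'}$. As $X$ and $\alpha$ are defined over a number field, the $f_\sigma$ form a continuous descent datum. It is effective because $X$ is projective. For the resulting model over $K$, the morphism $\alpha$ is Galois invariant, and so it is defined over $K$.
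\end{proof}

\begin{proof}[Proof of theorem \ref{field}]
Let $M$ and $T$ be as in the proof of theorem \ref{main}, so that $\tau_\ell\cong H_\ell(M)$ and $\dim T=22-r\le21$. Let $q$ be a polarization of $M$ over $K$. By (M2) all the $\tau_\ell$ are absolutely irreducible. So every invariant form on $\tau_\ell$ is a $\QQ_\ell$-multiple of $q$.

(a) Let $L$ be the field cut out by $\nu_\ell$, which is independent of $\ell$. A finite subgroup of $\GL_r(\ZZ_3)$ injects into $\GL_r(\FF_3)$, which gives the bound on $[L:K]$.

Call $c\in\QQ_\ell^\times$ \emph{good} if there is an isometric embedding $(T\otimes\QQ_\ell,cq)\to\Lambda\otimes\QQ_\ell$ such that the action of $\Gamma_L$ on the image, extended trivially to its complement, preserves $\Lambda\otimes\ZZ_\ell$. By integrality there is a good element $a_\ell$ for each $\ell$. By (Q4), goodness depends only on the valuation.

Since $M$ is a summand of the cohomology of a variety, there is a lattice $T_\ZZ\subset T$ all of whose completions are Galois stable. For almost all $\ell$ the completion is unimodular, and then $1$ is good by (Q1). We may thus assume that $a_\ell=1$ for almost all $\ell$. The positive rational number $a=\prod_\ell\ell^{v_\ell(a_\ell)}$ is then good at every prime.

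By (Q2) there is a rational quadratic space $N_\QQ$, of signature $(1,r-1)$, such that
\[ V=(T,aq)\oplus N_\QQ\cong\Lambda\otimes\QQ. \]
Regard $V$ as the Betti realization of $M_L\oplus\mathbf 1^{\oplus r}$. By Witt's theorem and the goodness of $a$, each $V\otimes\QQ_\ell$ contains a $\Gamma_L$-stable even unimodular lattice $H_\ell$. For almost all $\ell$ we may take $H_\ell=(T_\ZZ\oplus N_\ZZ)\otimes\ZZ_\ell$, where $N_\ZZ$ is a fixed lattice in $N_\QQ$. The $H_\ell$ are then the completions of a lattice $H\subset V$, and $H\cong\Lambda$ by (Q4).

The root hyperplanes of $H\cap N_\QQ$ are locally finite in the positive cone, so some vector $h\in H\cap N_\QQ$ of positive square avoids them. It is invariant, since $\Gamma_L$ acts trivially on $N_\QQ$. Now apply theorem \ref{descent} over $L$.

(b) If $X$ exists, take $N=\NS(X_{\ol K})$. Conversely, suppose that $N$ is given. The form of $\Lambda\otimes\QQ_\ell$ restricts to $a_\ell q$ on $\tau_\ell$, for some $a_\ell\in\QQ_\ell^\times$. Since $\dim T$ is odd, comparing determinants shows that $a_\ell$ is congruent modulo squares to
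\[ a=-\det(T,q)\det N. \]
This number is independent of $\ell$, and the signatures show that it is positive. Put $V=(T,aq)\oplus(N\otimes\QQ)$. It is the Betti realization of the sum of $M$ and an Artin motive over $K$. For each $\ell$ we obtain an equivariant isometry $V\otimes\QQ_\ell\cong\Lambda\otimes\QQ_\ell$ extending the given one on $N\otimes\ZZ_\ell$. Let $H_\ell$ be the preimage of $\Lambda\otimes\ZZ_\ell$.

We must show that the $H_\ell$ come from a lattice in $V$. Since $\dim T$ is odd, we have $\MT(T)=\mathrm{Res}_{F/\QQ}\SO(T,\phi)$ with $m\ge3$. Fix an $\mc O_F$-lattice in $T$ and let $A_\ell=\bigoplus_{\lambda\mid\ell}A_\lambda$ be its completion. For almost all $\ell$ the following hold: $\ell$ is odd and unramified in $F$; the lattices $A_\ell$ and $N\otimes\ZZ_\ell$ are unimodular; and $\tau_\ell(\Gamma_K)$ contains $G_\ell=\prod_{\lambda\mid\ell}\SO(A_\lambda)$. The last property is (K4), applied to the surface constructed in the proof of theorem \ref{main}.

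For such $\ell$ we have $H_\ell=A'\oplus(N\otimes\ZZ_\ell)$, where $A'$ is unimodular and $G_\ell$-stable. Suppose that $A'\ne A_\ell$. Then $A'\not\subset A_\ell$, so the least $j$ with $\ell^jA'\subset A_\ell$ is positive. The image of $\ell^jA'$ in $A_\ell/\ell A_\ell$ is nonzero, $G_\ell$-stable and totally isotropic. But $A_\ell/\ell A_\ell$ is the orthogonal sum of the $A_\lambda/\ell A_\lambda$, which are pairwise non-isomorphic simple $\FF_\ell[G_\ell]$-modules. So all of its submodules are nondegenerate, a contradiction.

Thus $H_\ell=A_\ell\oplus(N\otimes\ZZ_\ell)$ for almost all $\ell$, and the $H_\ell$ are the completions of a lattice $H\subset V$. We have $H\cong\Lambda$ by (Q4), and $H\cap V^{0,0}=N$. Theorem \ref{descent} gives the required surface.
\end{proof}

\section{Counterexamples}
In this section we prove theorem \ref{counter}. No conjecture is assumed.

\subsection{Spinor norms and specialization}
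Let $p$ be an odd prime and let $(V,q)$ be a quadratic space over $\QQ_p$. The valuation of the spinor norm is a homomorphism
\[ \epsilon_q\colon\OO(V)\to\ZZ/2 \]
that sends the reflection in $x$ to $v_p(q(x,x))$. It is additive in orthogonal sums. Write $\det g=(-1)^{\delta(g)}$ with $\delta(g)\in\ZZ/2$. Then
\begin{equation}\label{spin}
\epsilon_{aq}(g)=\epsilon_q(g)+v_p(a)\,\delta(g),\qquad \epsilon_q(-1)=v_p(\det q).
\end{equation}
The orthogonal group of a unimodular $\ZZ_p$-lattice is generated by reflections in vectors of unit square \cite[\S92]{OM}, so $\epsilon$ vanishes on it. Applying this to $H^2(X_{\ol L},\ZZ_p(1))$ gives our obstruction.

\begin{lem}\label{obstruction}
Let $X$ be a K3 surface over a number field $L$ and let $p$ be odd. If $\sigma\in\Gamma_L$ acts trivially on $\NS(X_{\ol L})$, then its action on $T_p(X)$, equipped with the cup product, satisfies $\epsilon(\sigma)=0$. \qed
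\end{lem}

We also use Serre's form of Hilbert irreducibility \cite[\S10.6]{SerMW}. Let $S$ be a smooth connected variety over a number field $k$, let $P$ be a finite set of primes, and let $\pi_1(S)\to\prod_{p\in P}\GL_n(\QQ_p)$ be continuous. Then there is a closed point of $S$ whose Galois group has the same image as $\pi_1(S)$. If $S$ is open in an affine space, the point can be chosen in $S(k)$.

\begin{proof}[Proof of theorem \ref{counter}(a)]
Smooth intersections of a quadric and a cubic in $\mathbb P^4$ are K3 surfaces of degree $6$, parametrized by an open subset of an affine space over $K$. The monodromy on primitive cohomology is Zariski dense in the full orthogonal group \cite{Bea}. By specialization there is such a surface $X_0/K$ whose primitive cohomology $\theta_\ell$ has Zariski dense image in $\OO_{21}$ for $\ell=3$. In particular $X_0$ has geometric Picard rank $1$. Choose a marking that takes the hyperplane class to $e+3f$. The form $q$ on $\theta_3$ has determinant of odd valuation.

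Let $\chi\colon\Gamma_K\to\ZZ/2$ be any nonzero character, and put $\tau_\ell=(-1)^\chi\theta_\ell$ and $\rho_\ell=\tau_\ell\oplus\QQ_\ell\cdot(e+3f)$. This is a pure system of K3 type. Suppose that $T_3(X)\cong\tau_3$ for a K3 surface $X/K$. Then $X$ has geometric Picard rank $1$, so $\Gamma_K$ acts trivially on $\NS(X_{\ol K})$. By Schur's lemma the cup product on $T_3(X)$ is $aq$ for some $a\in\QQ_3^\times$. Lemma \ref{obstruction}, applied to $X$ and to $X_0$, and \eqref{spin} give
\[ 0=\epsilon_{aq}\circ\tau_3=\chi+v_3(a)\,(\chi+\delta\circ\theta_3). \]
If $v_3(a)$ is even this says that $\chi=0$. If it is odd, it says that $\det\theta_3$ is trivial. Both are false.
\end{proof}

\subsection{Systems with prescribed image}
We need two constructions. The first produces a motive from a K3 surface that is isogenous to its Galois conjugates.

\begin{lem}\label{family}
Let $N\subset\Lambda$ be a primitive sublattice of signature $(1,r-1)$ with $r\le19$, and put $T=N^\perp\otimes\QQ$. Let $\Pi\subset\SO(T)$ be a torsion-free arithmetic subgroup contained in the identity component of $\SO(T\otimes\RR)$. Let $P$ be a nonempty finite set of primes. Then there are a number field $K$ and a pure system of K3 type $\{\tau_\ell\colon\Gamma_K\to\OO(T\otimes\QQ_\ell)\}$ such that the image of $\prod_{p\in P}\tau_p$ contains $\Pi$. No $\tau_\ell$ has a nonzero vector with open stabilizer.
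\end{lem}

\begin{proof}
Let $\mc D$ be a component of the period domain of $T$. Choose a primitive $h\in N$ of positive square that is orthogonal to no root of $N$. Let $\Pi'\subset\Pi$ be a normal subgroup of finite index whose elements, extended by the identity on $N$, preserve $\Lambda$ and are trivial modulo $3$. Polarized K3 surfaces with level $3$ structure have a fine moduli space, which is Zariski open in an arithmetic quotient of the period domain of $h^\perp$ \cite[Ch.~6, \S4]{HuyK3}. By the theorems of Baily--Borel and Borel, $\Pi'\backslash\mc D$ is a quasi-projective variety that maps algebraically to this quotient. By the choice of $h$, a very general point lands in the moduli space. So we obtain a family of K3 surfaces $\mc X\to S'$ over a dense Zariski open $S'\subset\Pi'\backslash\mc D$.

Shrink $S'$ so that it is stable under the free action of $\Pi/\Pi'$, and let $S$ be the quotient. The variety $S$ carries the tautological variation of Hodge structure $\mathbb T$, with fibre $T$ and monodromy group $\Pi$. The fibre of the composite $\mc X\to S$ over a point $s$ is a disjoint union of K3 surfaces $X_1,\dots,X_k$, and each comes with a Hodge isometry
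\[ H^2(X_i,\QQ(1))\cong\mathbb T_s\oplus(N\otimes\QQ). \]
Thus $\mathbb T$ embeds diagonally in the cohomology of $\mc X\to S$. Let $\pi$ be the orthogonal projector onto it. Each component of $\pi_s$ is $1/k$ times the composite of the projection away from $N$ with a Hodge isometry $H^2(X_i,\QQ(1))\to H^2(X_j,\QQ(1))$. By the Lefschetz $(1,1)$ theorem and (K3), $\pi_s$ is algebraic for every $s$.

Relative Hilbert schemes have countably many components, so $\pi$ is algebraic on the geometric generic fibre. After averaging over Galois conjugates and shrinking $S$, it is the class of a relative cycle on $\mc X\times_S\mc X$. The family and the cycle are defined over a finitely generated subring of $\CC$. They are therefore pulled back from a smooth projective family $\mc X_0\to S_0$ and a relative cycle $\pi_0$, where $S_0$ is a smooth connected variety over a number field.

Since $S_0$ is connected, $\pi_0$ acts as a projector on the cohomology of every fibre, and its image has constant Hodge numbers. Its $\ell$-adic image is an orthogonal local system with fibre $T\otimes\QQ_\ell$, once the cup product is divided by $k$. The joint monodromy at the primes of $P$ contains $\Pi$. Choose a closed point of $S_0$ with the same joint image. Let $K$ be its residue field and let $\tau_\ell$ be the resulting representations.

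The $\tau_\ell$ are cut out of $H^2(Y_{\ol K},\QQ_\ell(1))$ by one algebraic cycle, where $Y/K$ is geometrically a disjoint union of K3 surfaces. So they are pure, de Rham with the required weights, and semisimple by (K4). At places of good reduction, the Lefschetz trace formula expresses the traces of the powers of Frobenius in terms of intersection numbers. Hence the system is weakly compatible. Finally, by (K4), the dimension of the space of vectors with open stabilizer is the rank of $\pi_0$ on $\NS(Y_{\ol K})\otimes\QQ$, and so is independent of $\ell$. It is zero for $\ell\in P$, because $\Pi$ is Zariski dense in $\SO(T)$ by Borel's density theorem.
\end{proof}

The second construction comes from the reciprocity law of complex multiplication; compare \cite{Tae}.

\begin{lem}\label{cm}
Let $E$ be a CM field and put
\[ \mc U=\{u\in(\mc O_E\otimes\hat\ZZ)^\times : u\ol u=1,\ u\equiv1 \bmod 4\}. \]
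There are a number field $K$ and a surjection $\tau\colon\Gamma_K\to\mc U$ such that the resulting representations $\tau_\ell$ on $E\otimes\QQ_\ell$ form a pure system of K3 type.
\end{lem}

\begin{proof}
Let $E^1$ be the $\QQ$-torus defined by $u\ol u=1$. By Hilbert's theorem 90, the map $z\mapsto z/\ol z$ from $\Ad_{E,f}^\times$ to $E^1(\Ad_f)$ is surjective. An element of $\mc U\cap E^1(\QQ)$ is a root of unity congruent to $1$ modulo $4$, so it is $1$. Class field theory therefore gives a surjection $\Gamma_E\to E^1(\Ad_f)/E^1(\QQ)$, whose target contains $\mc U$ as an open subgroup. Let $\Gamma_K$ be the preimage of $\mc U$, and let $\tau$ be the induced map.

For $x\in\Ad_{K,f}^\times$ with norm $z\in\Ad_{E,f}^\times$, the Artin symbol of $x$ maps to $\psi(x)z/\ol z$ for some $\psi(x)\in E^1(\QQ)$. The character $\psi$ is locally constant, and $\psi(x)=\ol z/z$ for $x\in K^\times$. So $\psi$ is an algebraic Hecke character, and the $\tau_\ell$ are its $\ell$-adic realizations. They are semisimple, weakly compatible and locally algebraic, hence de Rham; see \cite[Ch.~II--III]{SerAb}. They are pure since $\psi\ol\psi=1$. The algebraic part $z/\ol z$ shows that the Hodge--Tate weights are $-1,0,1$ with multiplicities $1,[E:\QQ]-2,1$.
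\end{proof}

\subsection{Unbounded degree}
\begin{proof}[Proof of theorem \ref{counter}(b)]
Let $P$ be a nonempty finite set of odd primes, with product $d$. For a rational quadratic space $T$, let $\epsilon_P\colon\prod_{p\in P}\SO(T\otimes\QQ_p)\to(\ZZ/2)^P$ be the product of the maps $\epsilon$. By \eqref{spin} it does not change when the local forms are scaled.

Suppose first that $r\le19$. Choose $N$ as in lemma \ref{family}, containing $e+f$ and orthogonal to the third copy of $U$. Then $T$ contains a nondegenerate isotropic subspace of dimension $3$. This gives an embedding $\mathrm{PGL}_2\subset\SO(T)$, under which the spinor norm is the determinant. The group generated in $\mathrm{PGL}_2(\QQ)$ by $\Gamma_0(d)$ and the Atkin--Lehner involutions $w_p$, $p\in P$, contains the image of $\Gamma_0(d)$ with finite index. So it preserves a lattice $T'\subset T$.

Let $G$ be the stabilizer of $T'$ in the identity component of $\SO(T\otimes\RR)$. Since $\det w_p=p$, we have $\epsilon_P(G)=(\ZZ/2)^P$. Let $\Pi\subset G$ be the principal congruence subgroup of level $3$. It is torsion-free and has index at most $3^{441}$, so
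\[ |\epsilon_P(\Pi)|\ge2^{|P|}\,3^{-441}. \]
Let $\{\tau_\ell\}$ be given by lemma \ref{family}.

If $r=20$, apply lemma \ref{cm} to $E=\QQ(\sqrt{-d})$. Let $T$ be $E$ with the form $\Tr_{E/\QQ}(x\ol y)$. It has determinant $d$, and it embeds in $\Lambda\otimes\QQ$ by (Q1) and (Q2). For each $p\in P$, the group $\mc U$ contains the element that is $-1$ at $p$ and $1$ elsewhere. So $\epsilon_P(\mc U)=(\ZZ/2)^P$ by \eqref{spin}.

In both cases let $\rho_\ell$ be $\tau_\ell$, extended trivially to the complement of $T$ in $\Lambda\otimes\QQ$. Let $\Gamma^+\subset\Gamma_K$ be the subgroup on which $\det\tau_p=1$ for all $p\in P$. Its image under $\epsilon_P$ has order at least $2^{|P|}3^{-441}$.

Let $X/L$ be a K3 surface with $T_p(X)\cong\tau_p|_{\Gamma_L}$ for all $p\in P$. The Zariski closure of $\tau_p(\Gamma_L)$ contains $\SO(T\otimes\QQ_p)$, so the cup product is a multiple of the form on $T\otimes\QQ_p$. Let $L'/L$ be the extension cut out by $\NS(X_{\ol L})$; its degree is at most $|\GL_{20}(\FF_3)|\le3^{400}$. By lemma \ref{obstruction}, $\epsilon_P$ vanishes on $\Gamma^+\cap\Gamma_{L'}$. Therefore
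\[ 3^{400}\,[L:K]\ \ge\ [\Gamma^+:\Gamma^+\cap\Gamma_{L'}]\ \ge\ 2^{|P|}\,3^{-441}. \]
For $P$ large enough this gives $[L:K]>B$.
\end{proof}

\begin{proof}[Proof of theorem \ref{counter}(c)]
Choose distinct primes $p_1,p_2,p_3\equiv3\pmod 4$ with $p_1\equiv-1\pmod{8\cdot B!}$. Put $E=\QQ(\sqrt{-p_1},\sqrt{-p_2},\sqrt{-p_3})$ and let $F$ be its maximal totally real subfield. Each nontrivial inertia group of $E/\QQ$ at a finite place changes the sign of just one square root, so $E/F$ is unramified at all finite places. Every prime $\ell\le B$ splits in $\QQ(\sqrt{-p_1})$, so the places of $F$ above it split in $E$. Let $K$ and $\tau$ be given by lemma \ref{cm}.

For each $\ell$, the different of $E\otimes\QQ_\ell$ is generated by an element $d_\ell\in F_\ell$. The form $\Tr_{E/\QQ}(d_\ell^{-1}x\ol y)$ makes $A=\mc O_E\otimes\ZZ_\ell$ an even unimodular lattice, and $\tau_\ell$ acts on it by isometries. Since $A\oplus A(-1)\cong U^{\oplus8}\otimes\ZZ_\ell$, the lattice $A$ is an orthogonal summand of $\Lambda\otimes\ZZ_\ell$. Thus $\rho_\ell=\tau_\ell\oplus\QQ_\ell^{14}$ takes values in $\OO(\Lambda\otimes\ZZ_\ell)$.

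Suppose that a K3 surface $X/L$ realizes $\{\rho_\ell|_{\Gamma_L}\}$ and that $[L:K]\le B$. Let $T$ be its rational transcendental lattice. By (K4), $T\otimes\QQ_\ell\cong E\otimes\QQ_\ell$ as representations of $\Gamma_L$. In particular $T$ has signature $(2,6)$. The group $\tau_\ell(\Gamma_L)$ is open in $E^1(\QQ_\ell)$, so it spans the algebra $E\otimes\QQ_\ell$. It follows that the cup product satisfies $(ux,y)=(x,\ol uy)$ for all $u\in E\otimes\QQ_\ell$. Hence $T\otimes\QQ_\ell$ is the orthogonal sum of the spaces $E_\lambda=E\otimes_FF_\lambda$, for $\lambda\mid\ell$. We show that each of them contains an even unimodular $\ZZ_\ell$-lattice.

If $\lambda$ splits in $E$, the two factors of $E_\lambda$ are totally isotropic, so $E_\lambda$ is hyperbolic. If $\lambda$ is inert, then $\ell>B$. The group $\mc U$ then contains a cyclic subgroup of order $\Nm\lambda+1>B$ supported at $\lambda$. As $\tau(\Gamma_L)$ has index at most $B$ in $\mc U$, it contains a nontrivial element $\zeta$ of this subgroup. The order $j$ of $\zeta$ is prime to $\ell$. So
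\[ 1-\frac1j\,(1+\zeta+\dots+\zeta^{j-1}) \]
acts on $H^2(X_{\ol L},\ZZ_\ell(1))$ as a self-adjoint idempotent. Its image is a lattice in $E_\lambda$. Being an orthogonal summand of an even unimodular lattice, it is even unimodular.

Thus $T\otimes\QQ_\ell$ contains an even unimodular lattice for every $\ell$. Modifying a lattice of $T$ at finitely many primes, we obtain an even unimodular lattice of signature $(2,6)$. This contradicts (Q4).
\end{proof}

\end{document}
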